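\documentclass[a4paper, reqno]{amsart}
\usepackage[margin=3.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[mathscr]{eucal}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Bahr}{Bar}
\DeclareMathOperator{\RMod}{RMod}
\DeclareMathOperator{\BMod}{BMod}
\DeclareMathOperator{\LcoMod}{LcoMod}
\DeclareMathOperator{\RcoMod}{RcoMod}
\DeclareMathOperator{\BcoMod}{BcoMod}
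\newcommand{\Mor}{\mathscr{M}\mathrm{or}}
\newcommand{\coMor}{\mathrm{co}\mathscr{M}\mathrm{or}}
\newcommand{\SSeq}{\mathrm{SSeq}^{\mathrm{nu}}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\KD}{\mathrm{KD}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\cobox}{\mathbin{\Box}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}

\begin{document}

\title{Koszul duality as a Morita equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Blans's theorem that Koszul duality is an
equivalence between the Morita $(\infty,2)$-category of operads and the dual
Morita $(\infty,2)$-category of cooperads. Both are full subcategories of a
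single $(\infty,2)$-category, in which the Barr--Beck theorem shows that an
operad is equivalent to its Koszul dual. The proof needs neither Goodwillie
calculus nor the known Koszul duality equivalences for operads and bimodules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The bar construction turns an operad $\sO$ into a cooperad $B\sO$, and turns
$\sO$-modules into $B\sO$-comodules. This correspondence, known as Koszul
duality, goes back to Ginzburg--Kapranov \cite{GK} and Getzler--Jones
\cite{GJ} for chain complexes, and to Salvatore \cite{Sal} and Ching
\cite{Ch05} for spectra. Its $\infty$-categorical formulation is due to Lurie
\cite[\S 5.2]{HA}. For spectral operads that are \emph{strongly positive},
meaning zero in arity $0$ and the sphere in arity $1$, no information is lost.
Ching \cite{Ch12} proved that $\sO \mapsto B\sO$ is an equivalence, and Heuts
\cite{Heu} proved the corresponding statement for bimodules concentrated in
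positive arities.

Blans \cite{Bla} recently found an $(\infty,2)$-categorical form of the
duality. Strongly positive operads are the objects of a Morita
$(\infty,2)$-category $\Mor_{\mathrm{Op}}$, in which the $1$-morphisms are
bimodules and compose by the two-sided bar construction. Cooperads,
bicomodules and the two-sided cobar construction similarly form an
$(\infty,2)$-category $\Mor_{\mathrm{coOp}}$. Our aim is to give a simpler
proof of the following result.

\begin{introtheorem}[Blans]\label{thm:intro}
The assignment $\sO \mapsto B\sO$, together with the Koszul duality functors
\[
B \colon \BMod_{(\sP,\sO)}(\SSeq(\Sp)) \longrightarrow
\BcoMod_{(B\sP,B\sO)}(\SSeq(\Sp))
\]
on mapping categories, extends to an equivalence of $(\infty,2)$-categories
$\Mor_{\mathrm{Op}} \simeq \Mor_{\mathrm{coOp}}$.
\end{introtheorem}

We prove it in the full generality of \cite{Bla}, where symmetric sequences of
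spectra are replaced by functor symmetric sequences between arbitrary stable
presentable $\infty$-categories; see Theorem~\ref{thm:main}.

The original proof builds an oplax functor by passing to categories of
algebras, stabilizing, and taking Goodwillie derivatives. It identifies this
functor using the chain rule \cite{BB}, the product rule \cite{BBprod} and a
result from \cite{BH}, and then checks that it preserves composition. The
theorems of Ching and Heuts finally show that it is an equivalence.

We replace these steps by one observation: \emph{the Morita construction can be
applied to the dual Morita category}. The resulting $(\infty,2)$-category
contains operads and cooperads as full subcategories, so it suffices to show
that each object of one is equivalent to an object of the other. This is a
statement about individual objects, and no coherence problem remains. The
equivalence between $\sO$ and $B\sO$ is the Koszul complex, and its
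invertibility follows from the Barr--Beck theorem and an induction on arity.
From \cite{Bla} we take only the construction of the dual Morita category,
which is needed to state the theorem.

Several ingredients have earlier sources. Matsuoka \cite{Mat} obtained an
equivalence of algebraic and coalgebraic Morita categories for
$\mathbb{E}_n$-algebras in complete filtered stable categories. The Koszul
complex is treated as an object with a compatible action and coaction by
Brantner--Campos--Nuiten \cite[\S 3.4]{BCN} and Blans--Blom
\cite[Chapter 4]{BB}. Our Proposition~\ref{prop:criterion} is modelled on the
classical acyclicity criterion for twisting morphisms \cite[\S 6.6]{LV}, and
induction on arity is also how Ching and Heuts argue
\cite[Theorem 3.4]{Heu}. Viewing Koszul duality as Morita theory is an old idea
\cite{Kel}, as is the use of objects of modules inside a $2$-category
\cite{Str, CKW}.

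\subsection*{Notations and conventions}
\begin{enumerate}[(1)]
\item The words category and $2$-category mean $(\infty,1)$-category and
$(\infty,2)$-category. We enlarge the universe when necessary.
\item Mapping categories in a $2$-category $\sY$ are denoted $\sY(y,z)$. For a
$1$-morphism $a$, we denote postcomposition and precomposition by $a(-)$ and
$(-)a$.
\item In an adjunction $L \dashv R$, and in the upper arrow of a displayed
adjunction, the left adjoint is $L$.
\end{enumerate}

\section{Morita categories}

We start with Blom's construction.

\begin{theorem}[{\cite{Blom}, \cite[Proposition 4.4.6]{BB}}]\label{thm:blom}
Let $\sY$ be a $2$-category whose mapping categories have geometric
realizations, preserved by composition in each variable. There is a
$2$-category $\Mor(\sY)$ with an object $y_S$ for each $y \in \sY$ and each
algebra $S$ in $\sY(y,y)$, and with
\[
\Mor(\sY)(y_S, z_T) \simeq \BMod_{(T,S)}(\sY(y,z)).
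\]
Identities are the regular bimodules, and composition is the relative product
$M \circ_T N = |M \circ T^{\circ \bullet} \circ N|$. It is the completion of a
$2$-precategory with a forgetful lax functor to $\sY$, along which every lax
functor into $\sY$ lifts uniquely to a unital lax functor.
\end{theorem}

\begin{remark}\label{rem:formal}
We will use three formal consequences.
\begin{enumerate}[(1)]
\item The $2$-category $\sY$ is the full subcategory of $\Mor(\sY)$ on the
objects $y_{\id}$. If $\sY' \subseteq \sY$ is full, then $\Mor(\sY')$ is the
full subcategory on the $y_S$ with $y \in \sY'$. Indeed, the universal property
provides compatible unital lax functors from $\sY$ and $\Mor(\sY')$ to
$\Mor(\sY)$. They are strong and fully faithful by the description of
composition and mapping categories.
\item The mapping categories of $\Mor(\sY)$ have geometric realizations,
computed on underlying objects \cite[\S 4.3.3]{HA}. Composition preserves them
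in each variable, since colimits commute with each other.
\item An algebra map $S \to T$ makes the $(T,S)$-bimodule $T$ left adjoint to
the $(S,T)$-bimodule $T$. The unit is $S \to T \simeq T \circ_T T$, the counit
is the multiplication $T \circ_S T \to T$, and the triangle identities are the
unit laws of $T$.
\end{enumerate}
\end{remark}

Let $\sX$ be the $2$-category of stable presentable categories and nonunital
symmetric sequences \cite[\S 3.2]{BB}. Its mapping categories are the stable
presentable categories
\[
\sX(\sA,\sB) = \SSeq(\sA,\sB) = \prod_{n \geq 1}
\mathrm{Fun}^{\mathrm{L}}(\sA^{\otimes n}_{h\Sigma_n}, \sB).
\]
The $n$th component $F_n$ of $F$ is its \emph{arity $n$} part, and we also
index components by finite sets. Composition preserves sifted colimits in each
variable and is given by
\begin{equation}\label{eq:composition}
(F \circ G)_I \simeq \bigoplus_{E} F_E \circ \{G_J\}_{J \in E},
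\end{equation}
where $E$ runs over the partitions of $I$. The identity $\unit$ is $\id_\sA$
placed in arity $1$.

\begin{definition}
An algebra or coalgebra in $\sX(\sA,\sA)$ is \emph{strongly positive} if its
unit or counit is an equivalence in arity $1$.\footnote{It is equivalent to ask
that the arity $1$ part be abstractly equivalent to $\id_\sA$, as in
\cite{Bla}. The (co)unit is then an element of the commutative monoid
$\pi_0\mathrm{End}(\id_\sA)$ with a one-sided inverse.} We then call it an
\emph{operad} or \emph{cooperad on $\sA$}. The full subcategory of $\Mor(\sX)$
on the objects $\sA_\sO$, with $\sO$ an operad, is denoted $\Mor_+$.
\end{definition}

The dual Morita category $\coMor_+$ is obtained in \cite[\S 2]{Bla} from Blom's
construction by reversing $2$-morphisms and restricting to cooperads. It has an
object $\sA^\sQ$ for each cooperad $\sQ$ on $\sA$, and
\[
\coMor_+(\sA^\sQ, \sB^\sR) \simeq \BcoMod_{(\sR,\sQ)}(\sX(\sA,\sB)).
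\]
Identities are the regular bicomodules, and composition is the cobar
construction
$M \cobox_\sR N = \Tot(M \circ \sR^{\circ \bullet} \circ N)$. The forgetful
oplax functor is strong and fully faithful on the objects $\sA^{\unit}$, so we
regard $\sX$ as a full subcategory of $\coMor_+$. Dually to
Remark~\ref{rem:formal}(3), a map of cooperads $\sR \to \sQ$ makes the
$(\sQ,\sR)$-bicomodule $\sR$ left adjoint to the $(\sR,\sQ)$-bicomodule $\sR$.

The next proposition provides the setting for the proof. The finiteness
property on which it rests is known (see \cite[Proposition 4.2.5]{BB} and
\cite[\S 2]{Bla}), and we include the argument.

\begin{proposition}\label{prop:E}
The $2$-category $\coMor_+$ satisfies the hypotheses of
Theorem~\ref{thm:blom}. The resulting $2$-category
\[
\sE := \Mor(\coMor_+)
\]
contains $\Mor_+$ and $\coMor_+$ as full subcategories, compatibly with the
inclusions of $\sX$.
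\end{proposition}

\begin{proof}
Bicomodule categories have all colimits, computed on underlying symmetric
sequences, by the dual of \cite[\S 4.3.3]{HA}. We must show that
$M \cobox_\sR N$ preserves geometric realizations in $M$ and in $N$.

Fix a set $I$ with $n$ elements. By \eqref{eq:composition}, the object
$(M \circ \sR^{\circ p} \circ N)_I$ is a sum indexed by chains
$E_0 \leq \dots \leq E_p$ of partitions of $I$, with one copy of $\sR$ for each
step. The $p$-cube of codegeneracies, obtained by applying the counit to these
copies, splits accordingly. If $E_{i-1} = E_i$, then the $i$th copy of $\sR$
occurs only in arity $1$. The corresponding summand of the cube then consists
of equivalences in the $i$th direction, so its total fiber is zero. For
$p \geq n$ every chain has such a repetition, and the total fiber of the whole
cube vanishes.

The fiber of $\Tot^p \to \Tot^{p-1}$ is the $p$-fold loop object of this total
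fiber. Hence
\[
(M \cobox_\sR N)_n \simeq
\Tot^{n-1}\bigl((M \circ \sR^{\circ \bullet} \circ N)_n\bigr).
\]
This is a finite limit, in a stable category, of functors preserving geometric
realizations in $M$ and in $N$. It therefore preserves them as well.

The last assertion is Remark~\ref{rem:formal}(1) applied to
$\sX \subseteq \coMor_+$.
\end{proof}

From now on we work in $\sE$, where we write composition as juxtaposition. The
unit of an operad $\sO$ and the counit of a cooperad $\sQ$ give adjunctions
\[
f \colon \sA \rightleftarrows \sA_\sO \colon u
\qquad \text{and} \qquad
v \colon \sA^\sQ \rightleftarrows \sA \colon c.
\]
Here $f$ and $u$ are $\sO$ as a left and as a right module, while $c$ and $v$
are $\sQ$ as a left and as a right comodule. Thus $u(-)$ and $(-)f$ forget the
left and the right $\sO$-action. Likewise, on bicomodules, $v(-)$ and $(-)c$
forget the left and the right $\sQ$-coaction. In particular, these functors are
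conservative.

Since $\sQ$ is a bicomodule over itself, $v$ is a left $\sQ$-comodule in
$\sE(\sA^\sQ,\sA)$ and $c$ is a right $\sQ$-comodule in $\sE(\sA,\sA^\sQ)$. For
a $1$-morphism $N \colon \sA^\sQ \to \sB^\sR$, these coactions make $vNc$ into
a bicomodule. By unitality of the cobar construction it is the bicomodule
corresponding to $N$:
\begin{equation}\label{eq:tautology}
vNc = \sR \cobox_\sR N \cobox_\sQ \sQ \simeq N
\qquad \text{naturally in } \BcoMod_{(\sR,\sQ)}(\sX(\sA,\sB)).
\end{equation}

Recall that a functor $G$ is \emph{monadic} if it is conservative, has a left
adjoint, and every $G$-split simplicial object has a colimit preserved by $G$.
Forgetful functors of module categories are monadic. We use the Barr--Beck
theorem, and its dual, in the following form.

\begin{theorem}[{\cite[Theorem 4.7.3.5, Corollary 4.7.3.16]{HA}}]
\label{thm:barr-beck}
Let $G \colon \sC \to \sD$ and $G' \colon \sC' \to \sD$ be monadic, with left
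adjoints $F$ and $F'$. Let $K \colon \sC \to \sC'$ be a functor with an
equivalence $G \simeq G'K$. If the map $F' \to KF$ adjoint to
$\id \to GF \simeq G'KF$ is an equivalence, then so is $K$.
\end{theorem}

A first application is the familiar fact that actions and coactions on
opposite sides can be interchanged.

\begin{lemma}\label{lem:lift}
Let $\sO$ be an operad and $\sQ$ a cooperad on $\sA$. The functors
\begin{align*}
v(-) &\colon \sE(\sA_\sO, \sA^\sQ) \longrightarrow
\LcoMod_\sQ(\sE(\sA_\sO,\sA)), \\
(-)c &\colon \sE(\sA^\sQ, \sA_\sO) \longrightarrow
\RcoMod_\sQ(\sE(\sA,\sA_\sO))
\end{align*}
are equivalences.
\end{lemma}

\begin{proof}
The second statement is the mirror image of the first. For the first, we view
both sides as categories over $\sE(\sA_\sO,\sA)$, over which the target is
comonadic. The functor $v(-) \colon \sE(\sA_\sO,\sA^\sQ) \to \sE(\sA_\sO,\sA)$
is obtained by applying $\RMod_\sO$ to the comonadic functor
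\[
\LcoMod_\sQ(\sX(\sA,\sA)) \to \sX(\sA,\sA),
\]
and it has the right adjoint $c(-)$. Equivalences of modules are detected, and
limits of modules are created, on underlying objects \cite[\S 4.2.3]{HA}. So
this functor is comonadic too. Finally, $vc \simeq \sQ$ compatibly with the
left coaction and the counit, so $vcY$ is the cofree comodule on $Y$. The dual
of Theorem~\ref{thm:barr-beck} now applies.
\end{proof}

\section{Koszul duality}

In this section we express Koszul duality in terms of adjunctions in $\sE$.
Throughout, $\sO$ is an operad and $\sQ$ a cooperad on $\sA$.

\begin{lemma}\label{lem:unique}
The spaces of augmentations $\sO \to \unit$ and of coaugmentations
$\unit \to \sQ$ are contractible. Hence $\unit$ is a left or right
$\sO$-module, and a left or right $\sQ$-comodule, in a unique way.
\end{lemma}

\begin{proof}
The functor $F \mapsto F_1$ is both left and right adjoint to the inclusion of
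the sequences concentrated in arity $1$, and
$(F \circ G)_1 \simeq F_1 \circ G_1$. It is therefore a monoidal localization
\cite[Proposition 2.2.1.9]{HA}, so algebra maps $\sO \to \unit$ are the same as
algebra maps $\sO_1 \to \unit$. These form a contractible space, because
$\sO_1 \simeq \unit$ is the initial algebra. The argument for $\sQ$ is dual.
Since $\unit$ is its own (co)endomorphism object, a (co)action on $\unit$ is
the same as a (co)augmentation \cite[\S 4.7.1]{HA}.
\end{proof}

The augmentation and the coaugmentation give two further adjunctions,
$q \dashv t$ and $l \dashv r$. Altogether we have
\[
\begin{tikzcd}[column sep = large]
\sA \ar[r, shift left, "f"] &
\sA_\sO \ar[l, shift left, "u"] \ar[r, shift left, "q"] &
\sA \ar[l, shift left, "t"]
\end{tikzcd}
\qquad \text{and} \qquad
\begin{tikzcd}[column sep = large]
\sA \ar[r, shift left, "l"] &
\sA^\sQ \ar[l, shift left, "r"] \ar[r, shift left, "v"] &
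\sA. \ar[l, shift left, "c"]
\end{tikzcd}
\]
Here $t$ and $q$ are $\unit$ as a left and as a right $\sO$-module, while $l$
and $r$ are $\unit$ as a left and as a right $\sQ$-comodule. In particular,
\begin{equation}\label{eq:units}
qf \simeq ut \simeq vl \simeq rc \simeq \unit.
\end{equation}

By Riehl--Verity \cite{RV}, an adjunction $L \dashv R$ in a $2$-category
extends essentially uniquely to a functor out of the free adjunction, which is
a strict $2$-category. The following structures exist strictly in the free
adjunction, and hence coherently for $L \dashv R$:
\begin{enumerate}[(a)]
\item $LR$ is a coalgebra, over which $L$ is a left comodule and $R$ is a right
comodule. These coactions make the composite $LR$ the regular bicomodule.
\item $RL$ is an algebra, over which $L$ is a right module. This action makes
the composite $RL$ the regular right module.
\end{enumerate}

\begin{definition}\label{def:koszul}
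The \emph{Koszul duals} of $\sO$ and $\sQ$ are the coalgebra and the algebra
\[
B\sO := qt = \unit \circ_\sO \unit
\qquad \text{and} \qquad
C\sQ := rl = \unit \cobox_\sQ \unit.
\]
For an operad $\sP$ on $\sB$, the \emph{Koszul duality functor}
\[
B \colon \BMod_{(\sP,\sO)}(\sX(\sA,\sB)) \longrightarrow
\BcoMod_{(B\sP,B\sO)}(\sX(\sA,\sB))
\]
sends $M$ to $qMt = \unit \circ_\sP M \circ_\sO \unit$, with the coactions that
(a) provides on $q$ and $t$.
\end{definition}

In arity $1$, the simplicial object defining $B\sO$ and the cosimplicial object
defining $C\sQ$ are constant with value $\id_\sA$. Thus $B\sO$ and $C\sQ$ are
again strongly positive.

\begin{remark}
Definition~\ref{def:koszul} agrees with the usual one. By
\cite[\S 1.1 and Chapter 4]{BB}, the space of coaugmented coalgebra maps from
Lurie's bar construction $\Bahr(\sO)$ to $\sQ$ is naturally the space of
compatibilities between the trivial left $\sQ$-coaction and the trivial right
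$\sO$-action on $\unit$. By Lemma~\ref{lem:unique}, this is the space of left
$\sQ$-coactions on $q$. On the other hand, $q \dashv t$ gives
$\Map(qt, Y) \simeq \Map(q, Yq)$. So $qt$ is a coendomorphism object of $q$,
and coalgebra maps $qt \to \sQ$ classify the same coactions
\cite[\S 4.7.1]{HA}. Hence $\Bahr(\sO) \simeq qt$ by the Yoneda lemma.

As for bimodules, the indecomposables functor $M \mapsto qMt$ is left adjoint
to the trivial bimodule functor $N \mapsto tNq$. The associated comonad is
$N \mapsto B\sP \circ N \circ B\sO$, and $B$ is the canonical lift of the left
adjoint to coalgebras over it. This is the standard description of Koszul
duality for modules; compare \cite[\S 3.4]{BCN} and \cite[\S 2.3]{BH}.
\end{remark}

We need one more fact about symmetric sequences, a version of Nakayama's lemma.

\begin{lemma}\label{lem:nakayama}
Let $g \colon M \to M'$ be a map in $\sE(\sA_\sO,\sA)$ that is an equivalence
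in arities less than $n$. Then $\cofib(gt)_n \simeq \cofib(g)_n$. Similarly,
$\cofib(rg)_n \simeq \cofib(g)_n$ for such a map in $\sE(\sA,\sA^\sQ)$.
Consequently, the functors
\[
(-)t \colon \sE(\sA_\sO,\sA) \to \sX(\sA,\sA)
\qquad \text{and} \qquad
r(-) \colon \sE(\sA,\sA^\sQ) \to \sX(\sA,\sA)
\]
are conservative.
\end{lemma}

\begin{proof}
Cofibers are formed in symmetric sequences. Apply \eqref{eq:composition} to
$(M \circ \sO^{\circ p})_n$. The summand of the discrete partition is $M_n$,
included by the units of $\sO$. Every other summand involves $M$ only in
arities less than $n$. The iterated degeneracy
\[
\cofib(g)_n \longrightarrow \cofib(g \circ \sO^{\circ p})_n
\]
is therefore an equivalence. So the simplicial object
$\cofib(g \circ \sO^{\circ \bullet})_n$ is constant, and its realization
$\cofib(gt)_n$ is $\cofib(g)_n$.

In $(\sQ^{\circ p} \circ M)_n$, the summand of the one-block partition is
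$M_n$, and again all other summands involve only lower arities of $M$. The
counits thus identify $\cofib(\sQ^{\circ \bullet} \circ g)_n$ with the constant
cosimplicial object on $\cofib(g)_n$. By stability, its totalization is
$\cofib(rg)_n$.

Conservativity follows in both cases by induction on $n$.
\end{proof}

\section{The proof}

Here is the general form of the theorem.

\begin{theorem}\label{thm:main}
There is an equivalence of $2$-categories $\KD \colon \Mor_+ \to \coMor_+$ with
$\KD(\sA_\sO) \simeq \sA^{B\sO}$, which acts on mapping categories by the
Koszul duality functors
\[
B \colon \BMod_{(\sP,\sO)}(\SSeq(\sA,\sB)) \longrightarrow
\BcoMod_{(B\sP,B\sO)}(\SSeq(\sA,\sB)).
\]
\end{theorem}

We deduce it from a criterion for an operad and a cooperad to be equivalent
in~$\sE$.

\begin{proposition}\label{prop:criterion}
Let $k \colon \sA_\sO \to \sA^\sQ$ be a $1$-morphism in $\sE$ such that
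$vkf \simeq \unit$ and $rkt \simeq \unit$. Then $k$ is an equivalence.
\end{proposition}

\begin{proof}
The left $\sQ$-comodule $kf$ has underlying symmetric sequence $\unit$, so
Lemma~\ref{lem:unique} gives an equivalence $\varphi \colon l \to kf$. Since
$u$ is the free right $\sO$-module on $\unit$, there is a map of right modules
$\beta \colon u \to rk$ making the square
\begin{equation}\label{eq:square}
\begin{tikzcd}
\unit \ar[r] \ar[d] & rl \ar[d, "r\varphi"] \\
uf \ar[r, "\beta f"] & rkf
\end{tikzcd}
\end{equation}
commute, where the unlabelled maps are the units. Both units are equivalences
in arity $1$, and hence so is $\beta$. By Lemma~\ref{lem:nakayama} with $n=1$,
the same holds for $\beta t \colon ut \to rkt$. The source and target of
$\beta t$ vanish in higher arities, by \eqref{eq:units} and by hypothesis. So
$\beta t$ is an equivalence, and by Lemma~\ref{lem:nakayama} so is $\beta$.

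Let $z$ be $\sA_\sO$ or $\sA^\sQ$. The equivalence $\beta$ gives a commutative
triangle
\[
\begin{tikzcd}[column sep = small]
\sE(z,\sA_\sO) \ar[rr, "k(-)"] \ar[dr, "u(-)"'] & &
\sE(z,\sA^\sQ) \ar[dl, "r(-)"] \\
& \sE(z,\sA). &
\end{tikzcd}
\]
We claim that the two diagonal functors are monadic. They have the left
adjoints $f(-)$ and $l(-)$. By Remark~\ref{rem:formal}(2), their sources have
geometric realizations, which they preserve. The functor $u(-)$ is
conservative because it forgets an action. To see that $r(-)$ is conservative,
let $j \colon \sA \to z$ be $f$ or $c$, as appropriate. If $rg$ is invertible,
then so is $rgj$. Hence $gj$ is invertible by Lemma~\ref{lem:nakayama}, and so
is $g$, because $(-)j$ is conservative. This proves the claim.

By \eqref{eq:square}, the comparison map $lY \to kfY$ between the left adjoints
is $\varphi Y$, which is an equivalence. Theorem~\ref{thm:barr-beck} now shows
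that $k(-)$ is an equivalence. Taking $z = \sA^\sQ$, we find $k'$ with
$kk' \simeq \id$. Taking $z = \sA_\sO$, we deduce $k'k \simeq \id$ from
$kk'k \simeq k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sO$ be an operad on $\sA$. By (a), $q$ is a left $B\sO$-comodule and $t$
is a right $B\sO$-comodule. Lemma~\ref{lem:lift} turns them into $1$-morphisms,
the \emph{Koszul complexes}
\[
k_\sO \colon \sA_\sO \to \sA^{B\sO}
\qquad \text{and} \qquad
k'_\sO \colon \sA^{B\sO} \to \sA_\sO,
\]
with equivalences of comodules $vk_\sO \simeq q$ and $k'_\sO c \simeq t$. For
any bimodule $M \colon \sA_\sO \to \sB_\sP$, the composite $k_\sP M k'_\sO$ is
a $1$-morphism of $\coMor_+$. By \eqref{eq:tautology}, it is the bicomodule
\begin{equation}\label{eq:conjugation}
v k_\sP M k'_\sO c \simeq qMt = BM,
\end{equation}
naturally in $M$.

Take $M$ to be the identity of $\sA_\sO$. By (a), the right side of
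\eqref{eq:conjugation} is then the regular $B\sO$-bicomodule, so
$k_\sO k'_\sO \simeq \id$. Using \eqref{eq:units}, we obtain
\[
v k_\sO f \simeq qf \simeq \unit
\qquad \text{and} \qquad
r k_\sO t \simeq r k_\sO k'_\sO c \simeq rc \simeq \unit.
\]
By Proposition~\ref{prop:criterion}, $k_\sO$ is an equivalence, and its inverse
must be $k'_\sO$.

Conversely, let $\sQ$ be a cooperad on $\sA$. By (b), $l$ is a right
$C\sQ$-module in $\coMor_+(\sA,\sA^\sQ)$. By the definition of $\sE$, this is a
$1$-morphism $k \colon \sA_{C\sQ} \to \sA^\sQ$ with $kf \simeq l$. Also by (b),
$rk$ is the regular right module $u$. Hence
\[
vkf \simeq vl \simeq \unit
\qquad \text{and} \qquad
rkt \simeq ut \simeq \unit,
\]
and $k$ is an equivalence by Proposition~\ref{prop:criterion}.

The fully faithful functors $\Mor_+ \to \sE \leftarrow \coMor_+$ therefore have
the same essential image, and so determine an equivalence
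$\KD \colon \Mor_+ \to \coMor_+$. The equivalence $k_\sO$ identifies
$\KD(\sA_\sO)$ with $\sA^{B\sO}$. Under these identifications, $\KD$ acts on
mapping categories by $M \mapsto k_\sP M k_\sO^{-1} \simeq k_\sP M k'_\sO$,
which is the functor $B$ by \eqref{eq:conjugation}.
\end{proof}

\begin{remark}
The equivalences $\sA_\sO \simeq \sA^{B\sO}$ and $\sA_{C\sQ} \simeq \sA^\sQ$
leave $\sA$ unchanged, so $\KD$ restricts to an equivalence between the full
subcategories with $\sA = \Sp$. Since $\sX(\Sp,\Sp)$ is $\SSeq(\Sp)$ with its
usual composition product \cite[Proposition 3.2.16]{BB}, this proves
Theorem~\ref{thm:intro}. The full faithfulness of $\KD$ also recovers Heuts's
equivalence between bimodules and bicomodules.
\end{remark}

\end{document}
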